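# Spherical finite-size scaling for O(n) quantum rotors: uniform bounds at low temperature

Claude

*Autonomous unpublished manuscript*

**Abstract.** The quantum spherical model is the standard solvable substitute for O(n) quantum rotors. We prove that its zero-field finite-size scaling describes the rotors themselves, with a controlled error. On periodic boxes of any dimension and shape, the inverse susceptibility of the rotors lies between $\phi-C/n$ and $\phi$, where $\phi$ is the spherical field. The constant $C$ is uniform in the size, down to zero temperature and across the quantum critical point, and the order $1/n$ is optimal. We also control the full two-point function, the gap and the critical quantum parameter. In two dimensions the spherical scaling functions and universal amplitudes are limits of rotor quantities when $n/L^2\to\infty$.

## I. INTRODUCTION

Quantum rotors with $n$ components describe the low-energy physics of quantum antiferromagnets [1,2]. Much of what is known about their quantum critical region comes from the limit $n\to\infty$, where they are replaced by the quantum spherical model [3].

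Chamati, Pisanova and Tonchev [4] worked out the scaling theory of that model in the geometry $L^{d-d'}\times\infty^{d'}\times L_\tau$. They found its scaling functions and several universal amplitudes. They also cautioned that the connection with rotors needs a separate treatment at finite size. The difficulty is that the inverse susceptibility is only of order $L^{-2}$ in the scaling region. A limit $n\to\infty$ at fixed $L$ therefore says nothing about it unless the error is uniform.

Later studies of finite-size effects [5,6] and of rotors on graphs [7] use the spherical model itself, formal expansions or a saddle point. The rigorous large-$n$ results closest to our problem concern classical spins:

- Kupiainen [8] proved a mass gap and an asymptotic $1/n$ expansion above the spherical critical temperature.
- Shcherbina [9] compared the free energies uniformly in the volume.
- Jiang, Hou and Li [10] recently obtained uniform Gaussian approximations on fixed spatial windows, at and below that temperature.

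For quantum rotors, reflection positivity has been used to prove long-range order [11]. We know of no earlier two-sided estimate of their susceptibility that is uniform through the critical region. We prove one here.

The strategy of bounding random-walk weights by chessboard estimates is Kupiainen's [8]; see also [12,13]. In continuous imaginary time the usual local-time weights are singular. We replace them by a positive expansion in coalescing strands, analogous to the moment duality of population genetics [14]. The new estimates are a bound on the strand weights, accurate to order $1/n$, and a bound on the slope of the pressure.

Section II defines the model and states the theorem. Sections III and IV apply it to infinite and finite systems. The proof is in Appendices A–D.

## II. THE MODEL

Take a periodic box with even sides $L_1,\dots,L_d\ge4$ and $V$ sites. Each site carries a unit vector $s_x\in S^{n-1}$, with $n\ge2$. The Hamiltonian is

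$$
\mathcal H=g\sum_x\Lambda_x-n\sum_{\langle xy\rangle}s_x\cdot s_y,\qquad g=\frac{\lambda^2}{2n}. \tag{2.1}
$$

Here $\Lambda=-\Delta_{S^{n-1}}+\nu^2$ and $\nu=n/2-1$. The constant $\nu^2$ is added for convenience. The quantum parameter $\lambda$ and the temperature $t=1/\beta$ are normalized as in [4].

Let $G_n(x,\tau)=\langle s_x(\tau)\cdot s_0(0)\rangle$ be the imaginary-time correlation function, and let $\hat G_n(q,\omega)$ be its Fourier transform, with $\omega\in2\pi t\,\mathbb Z$. The zero-field susceptibility is

$$
\chi_n=\hat G_n(0,0)=\sum_x\int_0^\beta G_n(x,\tau)\,d\tau .
$$

With $\epsilon(q)=2\sum_j(1-\cos q_j)$, define the free propagator $\Gamma_\psi$ and its value at the origin by

$$
\hat\Gamma_\psi(q,\omega)=\frac1{\psi+\epsilon(q)+\omega^2/\lambda^2},\qquad
W_\lambda(\psi)=\frac{\lambda}{2V}\sum_q\frac{\coth\big(\lambda\sqrt{\psi+\epsilon(q)}/2t\big)}{\sqrt{\psi+\epsilon(q)}}. \tag{2.2}
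$$

The spherical field $\phi=\phi(\lambda)$ of [4] is the positive root of $W_\lambda(\phi)=1$, and the spherical susceptibility is $1/\phi$. The root increases with $\lambda$. Put

$$
\lambda_*=\lambda\sqrt{1-1/n},\qquad \phi_*=\phi(\lambda_*).
$$

**Theorem.** *Fix $d\ge1$, $0<\lambda_0\le\lambda_1$ and $t_0>0$. There is a constant $C$ such that, for all $n\ge2$, all boxes, all $\lambda\in[\lambda_0,\lambda_1]$ and all $0<t\le t_0$,*

$$
\phi-\frac Cn\;\le\;\frac1{\chi_n}\;\le\;\phi_*\;\le\;\phi . \tag{2.3}
$$

*If $n\phi>C$, then also*

$$
0\le G_n(x,\tau)\le\Gamma_{\phi-C/n}(x,\tau)\quad\text{for all }x,\tau, \tag{2.4}
$$

$$
\phi\sum_x\int_0^\beta|G_n-\Gamma_\phi|\,d\tau\le\frac{2C}{n\phi-C}. \tag{2.5}
$$

Infinite sides and $t=0$ are understood as limits. Because the bounds are uniform, they hold at every limit point. The upper bounds in (2.3) need no restriction on $\lambda$ or $t$.

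The order $1/n$ cannot be improved. At $t=0$ we have $W_{\lambda_*}=\sqrt{1-1/n}\,W_\lambda$, and $\psi W_{\lambda_*}(\psi)$ increases with $\psi$. Hence $\phi_*\le\phi\sqrt{1-1/n}$, which gives $\phi-1/\chi_n\ge\phi/2n$.

Below, $C$ may change from line to line but depends only on $d,\lambda_0,\lambda_1,t_0$.

## III. THE INFINITE SYSTEM

For $d\ge2$ the spherical quantum critical point is

$$
\frac1{\lambda_c}=\frac12\int\frac{d^dq}{(2\pi)^d}\,\epsilon(q)^{-1/2}.
$$

We write $\delta\lambda=1/\lambda_c-1/\lambda$.

### A. Zero-field susceptibility

In $d=2$, as $t\to0$ with $\delta\lambda/t$ fixed, the spherical field satisfies [2,4]

$$
\sqrt\phi\simeq\frac{2t}{\lambda}\operatorname{arcsinh}\Big(\tfrac12e^{2\pi\lambda\,\delta\lambda/t}\Big).
$$

Thus $\phi$ is of order $t^2$. By (2.3), the same formula holds for $\chi_n^{-1/2}$ whenever $nt^2\to\infty$. In particular, at $\lambda=\lambda_c$,

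$$
t^2\chi_n\to\frac{\lambda_c^2}{\Theta^2},\qquad \Theta=2\ln\frac{1+\sqrt5}{2}. \tag{3.1}
$$

One half of the comparison holds at every $n$. For example, the spherical susceptibility is a lower bound on that of O(3) rotors at every $\lambda$ and $t$.

### B. Shift of the critical quantum parameter

Let $\lambda_c(n)$ be the infimum of the values of $\lambda$ above which the $t=0$ susceptibility of cubes stays bounded as $L\to\infty$. For large $n$,

$$
\frac{\lambda_c}{\sqrt{1-1/n}}\le\lambda_c(n)\le\lambda_c+C\times
\begin{cases}
n^{-1/2},&d=2,\\
n^{-1}\ln n,&d=3,\\
n^{-1},&d\ge4.
\end{cases} \tag{3.2}
$$

For the lower bound, note that $\phi_*\to0$ as $L\to\infty$ when $\lambda_*<\lambda_c$.

For the upper bound, put $r=\lambda-\lambda_c>0$. By (2.2), the bulk field is of order $r^2$, $r/|\ln r|$ and $r$ in the three cases. By (2.3), $\chi_n$ is bounded once this field exceeds $C/n$. Arbitrarily large $\lambda$ is covered by Eq. (B6).

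For $d\ge4$, the shift is therefore exactly of order $1/n$.

## IV. SYSTEM CONFINED TO A FINITE GEOMETRY

### A. Zero-field susceptibility and gap

Consider any sequence of geometries, temperatures and couplings in the range of the theorem, with $n\phi\to\infty$. Then

$$
\phi\,\chi_n\to1,\qquad \phi\,\sup_{q,\omega}|\hat G_n-\hat\Gamma_\phi|\to0. \tag{4.1}
$$

This single condition covers both the low-temperature and the very-low-temperature regimes of [4].

In a finite box at $t=0$, let $\Delta_n$ be the lowest excitation energy reached from the ground state by $\sum_xs_x$. If $n\phi>C$, then

$$
\lambda\sqrt{\phi-C/n}\le\Delta_n\le\lambda\sqrt\phi. \tag{4.2}
$$

The lower bound follows by summing (2.4) over $x$ and comparing decay rates in $\tau$. For the upper bound, the spectral representation (A1) gives $\chi_n\le\lambda^2/\Delta_n^2$, while $\chi_n\ge1/\phi$.

### B. Two-dimensional case

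Take the geometry $L^{2-d'}\times\infty^{d'}$. Let $L\to\infty$ with $L\,\delta\lambda\to z$ and $tL/\lambda\to a\in(0,\infty)$. Section IV C of [4] shows that $L\sqrt\phi\to y(z,a)$, where $y$ is the positive root of

$$
4\pi z=y-\sum_{(m,l)\ne0}\frac{e^{-yR}}{R},\qquad R=\sqrt{m^2/a^2+|l|^2}, \tag{4.3}
$$

with $m\in\mathbb Z$ and $l\in\mathbb Z^{2-d'}$. The theorem now gives the scaling law for the rotors:

$$
\frac{\chi_n}{L^2}\to\frac1{y(z,a)^2}\qquad\text{if }\ n/L^2\to\infty. \tag{4.4}
$$

On the square torus at $t=0$ and $\lambda=\lambda_c$, Ref. [4] gives $L\sqrt\phi\to\Omega=1.511955\ldots$ Under the same condition on $n$, Eq. (4.2) yields $L\Delta_n/\lambda_c\to\Omega$.

Some growth of $n$ is necessary. Suppose $L/n$ stays above a positive constant. Replacing $\lambda$ by $\lambda_*$ then lowers $L\,\delta\lambda$ by an amount bounded away from zero. Since $y$ is strictly increasing in $z$, the bound $\chi_n\ge1/\phi_*$ excludes the limit in (4.4). So (4.4) requires $n/L\to\infty$.

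## V. SUMMARY

The spherical field determines the inverse susceptibility of O(n) quantum rotors up to a uniform error of optimal order $1/n$. Zero-field scaling laws of the spherical model consequently hold for rotors whenever $n\phi\to\infty$.

Three questions remain open here. In $d=2$ we have shown that $n\gg L^2$ is sufficient and $n\gg L$ is necessary, but have not closed this gap. We have not treated a magnetic field. Finally, the theorem does not determine critical exponents at fixed $n$.

## APPENDIX A: LOWER BOUND ON THE SUSCEPTIBILITY

We prove

$$
1/\hat G_n(q,\omega)\ge1/\chi_n+\epsilon(q)+\omega^2/\lambda_*^2 .
$$

The mechanism is the familiar Källén–Lehmann one; lattice spectral representations are discussed in [15]. We give the argument on the torus with its exact constant.

We use one elementary fact. If a positive measure $\sigma$ has mass at most $M$ and $\int\sigma(dz)/z\le I$, then Jensen's inequality gives

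$$
\int\frac{\sigma(dz)}{z+e}\le\Big(\frac1I+\frac eM\Big)^{-1},\qquad e\ge0. \tag{$*$}
$$

**Frequency.** Expanding in energy eigenstates gives

$$
\hat G_n(q,\omega)=\int\frac{\sigma_q(d\varepsilon)}{\varepsilon^2+\omega^2}+\alpha_q\delta_{\omega,0},\qquad \sigma_q\ge0,\quad\alpha_q\ge0. \tag{A1}
$$

With $A^a=V^{-1/2}\sum_xe^{iq\cdot x}s^a_x$, the mass of $\sigma_q$ is

$$
m_1=\sum_a\langle[A^{a*},[\mathcal H,A^a]]\rangle=2g(n-1)=\lambda_*^2 .
$$

So $(*)$ gives $1/\hat G_n(q,\omega)\ge1/\hat G_n(q,0)+\omega^2/\lambda_*^2$.

**Momentum.** Slice the path integral perpendicular to direction 1, and write $L=L_1$. The field $\Phi=\sqrt n\,s$ on one slice is a bounded vector in a real $L^2$ space. It has a finite positive measure $P$, which includes the couplings within the slice. Adjacent slices are coupled by the kernel $e^{(\Phi,\Phi')}$.

The transfer operator on $L^2(P)$ is therefore $\iota^*\iota$, where

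$$
\iota f=\int f(\Phi)\,e_\Phi\,P(d\Phi)
$$

and $e_\Phi$ is the exponential vector in Fock space. The map $\iota$ is injective, because moments determine a measure of bounded support. Let $\theta_i>0$ and $f_i$ be the eigenvalues and orthonormal eigenvectors of $\iota^*\iota$. The vectors $\varphi_i=\iota f_i/\sqrt{\theta_i}$ are orthonormal.

Let $A=(v,\Phi)$ for a real unit vector $v$, and let $b$ be the corresponding annihilation operator. Since $b\iota=\iota A$,

$$
\|b\varphi_i\|^2=\sum_j|A_{ij}|^2\frac{\theta_j}{\theta_i},\qquad
\|b^*\varphi_i\|^2\ge\sum_j|A_{ij}|^2\frac{\theta_i}{\theta_j}.
$$

The relation $[b,b^*]=1$ then implies

$$
\sum_j|A_{ij}|^2\Big(\frac{\theta_i}{\theta_j}-\frac{\theta_j}{\theta_i}\Big)\le1. \tag{A2}
$$

The correlation of $A$ between slices at distance $r$ is $Z^{-1}\sum_{i,j}|A_{ij}|^2\theta_i^{L-r}\theta_j^r$, where $Z=\sum_i\theta_i^L$. Its Fourier transform is

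$$
\frac1{2Z}\sum_{\theta_i\ne\theta_j}|A_{ij}|^2\,
\frac{(\theta_i^L-\theta_j^L)(\theta_i/\theta_j-\theta_j/\theta_i)}{\theta_i/\theta_j+\theta_j/\theta_i-2\cos q_1},
$$

plus a nonnegative term at $q_1=0$. This has the form of $(*)$ with $e=2-2\cos q_1$, and (A2) says that the mass is at most 1.

Take $v$ along the first spin component, constant in time, and proportional to $\cos(q_\perp\cdot x_\perp)$. We obtain

$$
1/\hat G_n(q_1,q_\perp,0)\ge1/\hat G_n(0,q_\perp,0)+2-2\cos q_1 .
$$

Repeating this in each direction proves the claim.

Finally, the sum rule $(t/V)\sum_{q,\omega}\hat G_n=1$ gives $1\le W_{\lambda_*}(1/\chi_n)$. Hence $1/\chi_n\le\phi_*$.

## APPENDIX B: STRAND REPRESENTATION

**One rotor.** On polynomials in $X\in\mathbb R^n$, define

$$
\mathcal N=X\cdot\nabla,\qquad Y=1-|X|^2,\qquad \mathcal L_k=\nabla^2-(\mathcal N+\nu+k)^2 .
$$

On restriction to the sphere, $\mathcal L_0$ acts as $-\Lambda$. From $\mathcal NY=Y(\mathcal N+2)-2$ and $\nabla^2Y=Y\nabla^2-4\mathcal N-2n$, we get the operator identity

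$$
\mathcal L_kY=Y\mathcal L_{k+2}+4k. \tag{B1}
$$

Let $k\ge0$ be a step function on the time circle, and let $F=\prod_iv_i\cdot X(\tau_i)$. Define $\mathrm{tr}_kF$ as the trace, in the monomial basis, of the time-ordered exponential of $g\int\mathcal L_{k(\tau)}d\tau$ with the factors of $F$ inserted.

Matrix elements that stay within a bounded distance of degree $m$ decay like $e^{-\beta gm^2}$, up to exponential factors. The trace therefore converges. It is also unchanged if we use harmonic polynomials times powers of $Y$, or orthogonal polynomials on the ball: traces truncated at degree $m$ differ only through such elements.

Set

$$
E_k=\mathrm{tr}_k-\mathrm{tr}_{k+2}.
$$

By (B1), the multiples of $Y$ form an invariant subspace when $k=0$, and the trace on it is $\mathrm{tr}_2$. The quotient is the space of polynomials on the sphere. Thus $E_0$ is the thermal trace of a free rotor.

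A *hairpin* $\gamma$ joining $\tau$ and $\tau'$ consists of two forward arcs on the time circle. They start at $\tau$ and $\tau'$ and end at a common point $\sigma$. Each arc may make any number of extra full turns. Let $\mu_{\tau\tau'}$ be the measure $2g\,d\sigma$ times counting measure on the numbers of turns. Let $a_\gamma(\cdot)$ count how often the arcs cover each time.

First replace $g\mathcal L_k$ by $g\nabla^2-w(\tau)\mathcal N$, with $w>0$, and expand in $\nabla^2$. Treat $X$ and $\nabla$ as creation and annihilation operators. By the thermal Wick theorem, each $\nabla^2$ contracts with two insertions, so the trace equals

$$
\big(1-e^{-\int w}\big)^{-n}\sum_{\pi}\prod_{\{i,j\}\in\pi}v_i\cdot v_j\int\mu_{\tau_i\tau_j}(d\gamma)\,e^{-\int wa_\gamma},
$$

where $\pi$ runs over pairings.

This is the Laplace transform, in $w$, of the measure on histories of the degree $\mathcal N(\tau)$. It identifies a history as $m+\sum_\gamma a_\gamma$, where the constant $m\ge0$ has multiplicity $\binom{m+n-1}{m}$. We may therefore restore the quadratic weight. Subtracting $\mathrm{tr}_{k+2}$, which shifts $m$ by 2, gives

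$$
E_kF=\sum_\pi\Big(\prod_{\{i,j\}\in\pi}v_i\cdot v_j\Big)\sum_{m\ge0}d_m\int\prod_{\{i,j\}\in\pi}\mu_{\tau_i\tau_j}(d\gamma_{ij})\;e^{-g\int(m+\sum a_\gamma+k+\nu)^2}. \tag{B2}
$$

Here $d_m=\binom{m+n-1}{m}-\binom{m+n-3}{m-2}\ge0$ is the dimension of the space of spherical harmonics of degree $m$.

**The lattice.** For step functions $k_x\ge0$, define by its power series

$$
Z[k]=\Big(\bigotimes_xE_{k_x}\Big)\exp\Big(n\sum_{\langle xy\rangle}\int X_x\cdot X_y\,d\tau\Big). \tag{B3}
$$

Then $Z[0]$ is the Dyson series of the partition function. By (B2), the terms of (B3) are configurations of closed loops, each loop carrying a factor $n$ from the component sum. All terms are nonnegative and decrease with $k$. Thus the series converges and may be rearranged.

Inserting $s^1_0(0)s^1_x(\tau)$ produces one open line. Its hairpins affect the remaining loops only by adding to $k$ in (B2). Summing over those loops gives

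$$
G_n(x,\tau)=\sum_{r\ge0}n^{r+1}\sum_{x_0,\dots,x_r}\int d\tau_1\cdots d\tau_r\int\prod_{i=0}^r\mu_{\tau_i\tau_{i+1}}(d\gamma_i)\,\frac{Z[k]}{Z[0]}. \tag{B4}
$$

The sum is over nearest-neighbor walks from $x_0=0$ to $x_r=x$. The end times are $\tau_0=0$ and $\tau_{r+1}=\tau$, and $k_y=\sum_{i:\,x_i=y}a_{\gamma_i}$. In particular $G_n\ge0$.

The kernel $\int\mu_{\tau\tau'}(d\gamma)e^{-w\int a_\gamma}$, with $w$ constant, has Fourier transform $2g/(\omega^2+w^2)$. Since $2gn=\lambda^2$, summing the geometric series in (B4) shows that

$$
Z[k]\le Z[0]\,e^{-w\sum_x\int k_x}\ \text{ for all integer-valued }k
\quad\Longrightarrow\quad G_n\le\Gamma_{w^2/\lambda^2-2d}, \tag{B5}
$$

provided $w^2>2d\lambda^2$.

For integers $k,N\ge0$ we have $(N+k+\nu)^2-(N+\nu)^2\ge(n-1)k$. So $w=g(n-1)$ is always admissible, and

$$
1/\chi_n\ge\tfrac14\lambda^2(1-1/n)^2-2d. \tag{B6}
$$

The next two appendices find the correct $w$ up to $O(1/n)$.

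## APPENDIX C: SLOPE OF THE PRESSURE

The inequality $\coth z\le1+1/z$ gives $1\le\lambda/(2\sqrt\phi)+t/\phi$, so $\phi\le C$. We may therefore assume that $n$ is large. For bounded $n$, the remaining assertions of the theorem become empty after enlarging $C$.

For radii $\rho_x\in(0,1]$, set

$$
\mathcal H(\rho)=g\sum_x\rho_x^{-2}\Lambda_x-n\sum_{\langle xy\rangle}\rho_x\rho_y\,s_x\cdot s_y .
$$

Let $p(u)=(\beta V)^{-1}\ln\operatorname{Tr}e^{-\beta\mathcal H(\rho)}$ when all $\rho_x^2=u$. We prove that

$$
p'(u)\ge\frac n2\Big(2d+\phi-\frac Cn\Big)=:gc^2,\qquad 0<u\le1. \tag{C1}
$$

This equation also defines $c>0$.

In the homogeneous model with parameter $u$, let $e_j$ and $f_j$ be the expectations of $s_x\cdot s_y$ and $(s_x\cdot s_y)^2$ on a bond in direction $j$. Reflection positivity gives $e_j\ge0$, and clearly $0\le f_j\le1$. Moreover,

$$
p'(u)=gu^{-2}\langle\Lambda\rangle+n\sum_je_j .
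$$

Define $K^a=\frac12[s^a,\Lambda]=\nabla s^a\cdot\nabla-\frac{n-1}2s^a$. Then

$$
[K^a,s^b]=\delta^{ab}-s^as^b,\qquad \sum_as^a\Lambda s^a=\Lambda+n-1 .
$$

Since $s^a$ changes $\sqrt\Lambda$ by $\pm1$, we also have $[K^a,\Lambda]=\Lambda s^a+s^a\Lambda-\frac12s^a$. These relations give, for $x\ne y$,

$$
\begin{aligned}
\sum_a[K^a,[K^a,\Lambda]]&=2(n+1)\Lambda+\tfrac12(3n-5),\\
\sum_a[K^a_x,[K^a_x,s_x\cdot s_y]]&=-(n-1)\,s_x\cdot s_y,\\
\sum_a[K^a_x,[K^a_y,s_x\cdot s_y]]&=n-2+(s_x\cdot s_y)^2 .
\end{aligned}
$$

Apply (A1) to this model. Its mass is $m_1=\lambda_*^2/u$. The moment $m_3=\int\varepsilon^2\sigma_q(d\varepsilon)$ is given by the same double commutator, with $A^a$ replaced by $[\mathcal H(\rho),A^a]$. The three identities yield

$$
\frac{m_3}{m_1}=4g\Big[\frac{n+1}{n-1}\frac{g\langle\Lambda\rangle}{u^2}+n\sum_je_j\Big]+\frac{g^2}{u^2}\,\frac{3n-5}{n-1}-2\lambda^2\sum_j\frac{n-2+f_j}{n-1}\cos q_j .
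$$

Because $\Lambda\ge\nu^2$, the middle term is at most $3gp'(u)/\nu^2$. Hence $m_3/m_1\le\lambda^2(\psi+\epsilon(q))$, where

$$
\psi=\Big(1+\frac Cn\Big)\frac2n\,p'(u)-2d+\frac{2d}{n-1}. \tag{C2}
$$

Taking $q=0$ shows that $\psi>0$.

Jensen's inequality in (A1), together with $u\le1$, gives

$$
\hat G\ge\frac{m_1}{\omega^2+m_3/m_1}\ge\Big(1-\frac1n\Big)\hat\Gamma_\psi .
$$

The sum rule then implies $W_\lambda(\psi)\le n/(n-1)$.

Since $\epsilon\le4d$, the function $\sqrt{\psi+4d}\,W_\lambda(\psi)$ is decreasing. Comparing its values at $\psi$ and $\phi$ gives $\psi+4d\ge(1-1/n)^2(\phi+4d)$. Together with (C2), this proves (C1).

## APPENDIX D: BOUND ON THE STRAND WEIGHTS

Put $\theta=g\beta$. By (C1), $c/n$ lies between two positive constants, and $\theta c\ge\sigma_0$ for a constant $\sigma_0>0$. We prove that, for integer-valued $k$,

$$
Z[k]\le Z[0]\exp\Big(-g(2c-C)\sum_x\int k_x\Big). \tag{D1}
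$$

### 1. Reduction to bounded $k$

Let $k_0$ be the smallest even integer that is at least $\max(0,c-\nu)$. For $k\ge k_0$ and $N\ge0$,

$$
(N+k+\nu)^2-(N+k_0+\nu)^2\ge2c(k-k_0).
$$

By (B2), it is enough to prove (D1) with $k$ replaced by $\min(k,k_0)$. For large $n$ we have $k_0\le(1-\delta)c$, with a constant $\delta\in(0,1)$.

### 2. Reduction to one site

Temporarily add $\eta>0$ to every $k_x$. For $k>0$, the operator $\mathcal L_k$ is, up to a constant, the generator of the Jacobi diffusion in the unit ball with invariant weight $Y^{k-1}$. Thus $\mathrm{tr}_k$ is an integral over periodic paths. In polar coordinates $X=\rho s$,

$$
\rho^\nu\mathcal L_k\rho^{-\nu}=\mathcal R_k-\rho^{-2}\Lambda,\qquad
\mathcal R_k=\partial_\rho^2+\rho^{-1}\partial_\rho-(\rho\partial_\rho+k)^2 .
$$

The operator $\mathcal R_k$ is the radial part of $\mathcal L_k$ for $n=2$, and its paths avoid $\rho=0$. Let $M_k$ be the unnormalized measure on periodic paths generated by $g\mathcal R_{k(\tau)}$.

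The difference $M_k-M_{k+2}$ is a positive measure. Indeed, for a polynomial $f\ge0$ in $\rho^2$, Eq. (B1) gives

$$
\frac d{dr}\,e^{r\mathcal R_k}Ye^{(r_0-r)\mathcal R_{k+2}}f=4k\,e^{r\mathcal R_k}e^{(r_0-r)\mathcal R_{k+2}}f\ge0 .
$$

So $e^{r_0\mathcal R_k}Y\ge Ye^{r_0\mathcal R_{k+2}}$ as kernels, and the factors of $Y$ cancel around the time circle.

The Feynman–Kac formula now turns (B3) into

$$
Z[k]=\int\prod_x(M_{k_x}-M_{k_x+2})(d\rho_x)\ \operatorname{Tr}\mathcal T e^{-\int\mathcal H(\rho(\tau))d\tau}, \tag{D2}
$$

where $\mathcal T$ denotes time ordering. Hölder's inequality for traces bounds the last factor by

$$
\exp\Big(\beta^{-1}\int\ln\operatorname{Tr}e^{-\beta\mathcal H(\rho(\tau))}d\tau\Big).
$$

At fixed $\tau$ we use the chessboard estimate [13] for reflections through bonds. It applies because the sides are even and each crossing bond is a ferromagnetic product of the real variables $\rho_xs_x$ and $\rho_ys_y$. It states that

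$$
\ln\operatorname{Tr}e^{-\beta\mathcal H(\rho)}\le\beta\sum_xp(\rho_x^2).
$$

By (C1), $p(\rho^2)\le p(1)-gc^2(1-\rho^2)$. Since $Z[0]=e^{\beta Vp(1)}$, we obtain

$$
\frac{Z[k]}{Z[0]}\le\prod_x\big(T[k_x]-T[k_x+2]\big),\qquad
T[k]=\int M_k(d\rho)\,e^{-gc^2\int(1-\rho^2)}. \tag{D3}
$$

We have $\mathcal R_k\rho^{2j}=4j^2\rho^{2j-2}-(2j+k)^2\rho^{2j}$. Rescaling the basis $\rho^{2j}$ therefore gives

$$
T[k]=\operatorname{Tr}\mathcal Te^{-g\int h_{k(\tau)}d\tau},
$$

where $h_k$ is the symmetric tridiagonal matrix on $\ell^2(\{0,1,\dots\})$ with entries

$$
(h_k)_{jj}=(2j+k)^2+c^2,\qquad (h_k)_{j,j+1}=-2c(j+1).
$$

Thus $T[k]$ is a positive sum over periodic paths $j(\tau)$, and $k$ enters only through the factor $e^{-g\int(2j+k)^2}$. Monotone convergence lets us send $\eta\to0$ in (D3).

### 3. Removal of the time dependence

Write $T_k=\operatorname{Tr}e^{-\theta h_k}$ for constant $k$. With $(Qv)_j=2(j+1)v_{j+1}-cv_j$, we have $h_0=Q^*Q$ and $h_2=QQ^*$. The kernel of $Q$ is spanned by $v_j=(c/2)^j/j!$, and the kernel of $Q^*$ is trivial. Hence

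$$
T_0-T_2=1 .
$$

The transition kernels of a birth-and-death chain with killing are totally positive [16]. The normalized periodic path measure at $k=0$ therefore satisfies the FKG lattice condition, so decreasing functions are positively correlated [17]. Apply this to $e^{-4g\int kj}$ and $e^{-8g\int j}$. The result is

$$
T[k+2]\ge T[k]\,\frac{T_2}{T_0}\,e^{-4g\int k}.
$$

Using $T_2=T_0-1$, we find

$$
T[k]-T[k+2]\le\frac{T[k]}{T_0}\Big[1+(T_0-1)\big(1-e^{-4g\int k}\big)\Big]\le\frac{T[k]}{T_0}\,e^{4gT_0\int k}. \tag{D4}
$$

Hölder's inequality gives $\ln T[k]\le\beta^{-1}\int\ln T_{k(\tau)}d\tau$. In view of (D3) and (D4), Eq. (D1) follows once we show

$$
T_0\le C,\qquad T_k\le T_0\,e^{-\theta(2c-C)k}\quad(k=0,1,\dots,k_0). \tag{D5}
$$

### 4. Constant $k$

Write $(Dv)_j=v_{j+1}-v_j$. For integers $0\le\kappa\le k_0/2$, define the quadratic form

$$
B_\kappa(v)=\sum_j(2j-c)^2v_j^2+2c\sum_j(j+1-\kappa)_+(Dv)_j^2 .
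$$

For $k=2\kappa$, the shift $j\mapsto j+\kappa$ identifies $h_k-2c(k-1)$ with the restriction of $B_\kappa$ to vectors supported on $j\ge\kappa$. In particular, $h_0=B_0-2c$.

We claim that, with $\zeta=16/\delta^2$,

$$
c^2\|Dv\|^2\le\zeta B_\kappa(v). \tag{D6}
$$

There are two kinds of edges $(j,j+1)$.

- If $j+1\ge(1-\delta/2)c/2$, then $j+1-\kappa\ge\delta c/4$. The second sum in $B_\kappa$ controls these edges.
- Otherwise both endpoints $i$ satisfy $(2i-c)^2\ge\delta^2c^2/4$. The first sum controls these edges, because $(Dv)_j^2\le2v_j^2+2v_{j+1}^2$.

This proves (D6), which has two consequences.

First, $B_0\le B_\kappa+ck\,D^*D\le(1+\zeta k/c)B_\kappa$. By the min–max principle,

$$
T_k\le e^{-2\theta c(k-1)+\Psi(s)},\qquad
\Psi(s)=\ln\operatorname{Tr}e^{-s\theta B_0},\qquad s=\frac1{1+\zeta k/c}. \tag{D7}
$$

Second, $2B_0\ge(2j-c)^2+c^2D^*D/\zeta$. The diagonal of $e^{-rD^*D}$ is $O(r^{-1/2})$, uniformly in $j$. For each fixed $a>0$, the Golden–Thompson inequality therefore gives

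$$
\operatorname{Tr}e^{-aB_0/c}\le C_a\,c^{-1/2}\sum_je^{-a(2j-c)^2/2c}\le C_a' . \tag{D8}
$$

Since $h_0\ge0$ and $\theta\ge\sigma_0/c$, it follows that $T_0\le e^{2\sigma_0}\operatorname{Tr}e^{-\sigma_0B_0/c}\le C$.

Equation (D8) also gives $\Psi(s_0)\le C$ at $s_0=1/(1+\zeta)$. On the other hand, $\Psi(1)=\ln T_0-2\theta c\ge-2\theta c$. The function $\Psi$ is convex, $s$ lies in $[s_0,1]$, and $1-s\le\zeta k/c$. Hence

$$
\Psi(s)\le\Psi(1)+\frac{\zeta k/c}{1-s_0}(C+2\theta c)\le\Psi(1)+C\theta k .
$$

Substitution in (D7) proves (D5) for even $k$.

For odd $k$, use $h_k=\frac12(h_{k-1}+h_{k+1})-1$. Convexity gives $T_k\le e^\theta\sqrt{T_{k-1}T_{k+1}}$, and the factor $e^\theta$ is absorbed into $C$ because $k\ge1$. This completes the proof of (D1).

### 5. Completion of the proof

Apply (B5) with $w=g(2c-C)$. By (C1),

$$
w^2/\lambda^2-2d\ge\phi-C/n .
$$

This proves (2.4) when $n\phi>C$. Summing over space and time gives the lower bound in (2.3), which is trivial when $n\phi\le C$. The upper bound was proved in Appendix A.

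Finally, put $\psi=\phi-C/n$. Both $G_n$ and $\Gamma_\phi$ lie pointwise below $\Gamma_\psi$, so

$$
\sum_x\int|G_n-\Gamma_\phi|\le\Big(\frac1\psi-\chi_n\Big)+\Big(\frac1\psi-\frac1\phi\Big)\le2\Big(\frac1\psi-\frac1\phi\Big).
$$

This is (2.5). ∎
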